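\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sH}{\mathsf H}
\newcommand{\dS}{d_\Sigma}
\newcommand{\deS}{\delta_\Sigma}
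\newcommand{\Cd}{\dot C^\infty}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Global Holography for Forms]{Global Holography for Forms on Asymptotically Hyperbolic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gover, Latini and Waldron solved the higher form Proca boundary problem on Poincar\'e--Einstein manifolds in formal series. We solve it exactly and globally on any asymptotically hyperbolic manifold, for every form degree and every complex mass, with no Einstein or evenness assumption. All Proca fields of moderate growth are classified by their boundary currents. Away from finitely many masses each datum has exactly one solution. At the remaining masses we determine the kernel and the obstructions, and for zero mass both are given by de Rham cohomology. For smooth metrics the Dirichlet-to-Neumann maps form a family of elliptic pseudodifferential operators whose residues generalise the Branson--Gover operators. The main tool is a gauge fixing which turns the Proca system into a Laplace--Robin operator that is Fredholm, of index zero, on the compactified bulk.
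\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On hyperbolic space, the Poisson transform identifies distributions on the sphere at infinity with Laplace eigenfunctions of moderate growth. The corresponding theory for differential forms is due to Gaillard~\cite{Gai}, and its version for convex cocompact quotients to Bunke and Olbrich~\cite{BO,Olb}. These works rest on representation theory. This Article concerns the same correspondence when the curvature is constant only at infinity.

Let $M$ be a compact $(n+1)$-manifold with boundary $\Sigma$ and defining function $x$. A Riemannian metric $g$ on the interior is \emph{asymptotically hyperbolic} (AH) if $x^2g$ extends to a metric on $M$ for which $|dx|=1$ along $\Sigma$. It is \emph{Poincar\'e--Einstein} (PE) if also $\operatorname{Ric}=-ng$. For functions, the boundary problems of such metrics are well understood through the work of Mazzeo--Melrose~\cite{MM}, Joshi--S\'a Barreto~\cite{JS} and Graham--Zworski~\cite{GZ}. For a $k$-form $A$ the natural bulk equation is the Proca system
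\begin{equation}\label{proca}
\delta dA+m^2A=0,\qquad \delta A=0,
\end{equation}
where $\delta$ is the formal adjoint of $d$. We write
\begin{equation}\label{mass}
m^2=\ell^2-\mu^2,\qquad \mu=\tfrac n2-k,\qquad \Re\ell\ge0,
\end{equation}
which covers all complex values of $m^2$.

Gover, Latini and Waldron~\cite{GLW} solved~\eqref{proca} to all orders along the boundary of a PE manifold. Their solutions are formal series of two kinds, beginning with $x^{\mu-\ell}$ and $x^{\mu+\ell}$. They gave a product formula for these and identified the obstructions to smoothness with the Branson--Gover operators~\cite{BG}. They also remark~\cite[Section 5.1]{GLW} that, for generic $m^2$, one expects global solutions combining the two series.

Some global results are available. Mazzeo~\cite{Ma1} computed the $L^2$ harmonic forms. For PE metrics, $m=0$ and $k<\frac n2$, Aubry and Guillarmou~\cite{AG} solved the Dirichlet problem with smooth data. Vasy~\cite{Va} continued the resolvent on forms meromorphically for even AH metrics. Resolvents of this kind yield solutions for generic masses, but they do not by themselves say which data occur at thresholds and poles. Later, Fischmann and Somberg~\cite{FS} computed the formal series explicitly when the conformal infinity is Einstein, and Frahm, \O rsted and Zhang~\cite{FOZ} realised the flat fractional Branson--Gover operators, of order between $0$ and $2$, as Dirichlet-to-Neumann maps.

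Our results are as follows. None of them requires the metric to be Einstein or even.
\begin{itemize}
\item The main result, Theorem~\ref{main}, solves the global Dirichlet problem for every $0\le k\le n$ and every $m^2\in\mathbb C$. Each Proca field of moderate growth has a boundary datum $(f,\phi)$, a pair of currents. We determine the kernel and range of this boundary map. Fields with smooth data have expansions of the type constructed in~\cite{GLW}.

\item The boundary map is bijective onto the formally compatible data unless $\ell$ lies in a finite subset of $[0,|\mu|]$. Every point of $[0,|\mu|)$ is exceptional for some metric (Proposition~\ref{sharp}).

\item For $m=0$ the answer is topological. With $I^p$ the image of $H^p(M)\to H^p(\Sigma)$, it reads
\[
\begin{array}{c|c|c}
\text{degree}&\text{kernel}&\text{conditions on compatible data}\\ \hline
k<n/2& H^k(M,\Sigma)&\text{none}\\
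k=n/2& H^k(M,\Sigma)\oplus I^k& f\perp I^k,\quad \phi\perp H^{k-1}(\Sigma)\\
k>n/2& H^k(M)& f\perp I^k,\quad \phi\perp I^{k-1}
\end{array}
\]
The first row extends the result of~\cite{AG}. In the second row the Laplacian has no spectral gap.

\item For smooth metrics, a finite part of the product formula of~\cite{GLW}, with one correction term, projects forms onto exact solutions (Proposition~\ref{product}).

\item For smooth metrics, the Dirichlet-to-Neumann map is a conformally covariant elliptic operator of order $2\ell$, a curved fractional Branson--Gover operator. Its residues are the obstructions to smoothness (Theorem~\ref{scat}), and these give detour complexes (Corollary~\ref{detour}).
\end{itemize}

All weights are treated by one operator,
\[
\cL=\delta d+m^2+(1+iV)\,x^2d\,x^{-2}\delta ,
\]
where $V$ is a real function supported away from the boundary. The powers of $x$ give all components of a form the same boundary exponents. The function $V$ removes spurious solutions. After conjugation, $\cL$ becomes an operator of the Laplace--Robin type of~\cite{GW,GLW}, and an energy estimate shows that this is Fredholm of index zero. The solvability conditions then follow from a count of dimensions.

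Several ideas here have precedents. Scalar operators with this degeneracy are classical~\cite{BaG,BC}. Vasy~\cite{Va} conjugates the form Laplacian to a Fredholm operator on ordinary Sobolev spaces, and modified gauge terms are familiar as constraint damping~\cite{HV}. Lemmas~\ref{weak} and~\ref{ucp} are versions of results of Mazzeo~\cite{Ma3,Ma2}, and the residue calculation follows~\cite{GZ}. We give proofs in the generality that we need. We treat only Riemannian signature, and we treat the Neumann problem only for non-exceptional $\ell$ with $2\ell\notin\mathbb Z$.

\section{Bulk geometry and formal solutions}

In this Section we compute $\cL$ near the boundary and use the result to define boundary data.

\subsection{Conventions}\label{conv}

The manifold $M$ is compact, connected and oriented, of dimension $n+1\ge3$, and $\Sigma=\partial M\neq\emptyset$. We fix a collar $[0,x_0)\times\Sigma$ and extend $x$ to a smooth function which is positive in the interior. Throughout, $\cR$ denotes one of two rings. It is either $C^\infty(M)$, or the ring of functions which are smooth in the interior and have a termwise differentiable expansion
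\[
u\sim u_0+\sum_{j\ge1}\sum_{p\le p_j}x^j(\log x)^pu_{jp},\qquad u_0,u_{jp}\in C^\infty(\Sigma).
\]
The metric $g$ is smooth in the interior, and on the collar
\[
g=x^{-2}(dx^2+h_x),
\]
where $h_x$, $0\le x<x_0$, are metrics on $\Sigma$ such that $h_x$ and $\partial_xh_x$ have coefficients in $\cR$. Every smooth AH metric has this form with $\cR=C^\infty(M)$~\cite{GL}. The second ring admits PE metrics whose expansions contain logarithms~\cite{CDLS}.

Forms and cohomology are complex. The pointwise pairing $(\cdot,\cdot)$ of $g$ and the $L^2$ pairing $\la\cdot,\cdot\ra_x$ of $(\Sigma,h_x)$ are \emph{bilinear}, and we omit the subscript when $x=0$. We write $\Cd$ for sections vanishing to infinite order along $\Sigma$, and $\equiv$ for equality modulo $\Cd$. By $\chi=\chi(x)$ we mean a cutoff supported in the collar and equal to $1$ near $\Sigma$. Also $\mathbb N=\{1,2,\dots\}$.

We fix $0\le k\le n$ and $\ell,\mu,m^2$ as in~\eqref{mass}. In the notation of~\cite{GLW} the tractor weight is $w_0=\ell-\frac n2$, and the codifferential there is $-\delta$. A \emph{Proca field} is a smooth solution of~\eqref{proca} on the whole interior. It has \emph{moderate growth} if $|A|_g=O(x^{-s})$ for some $s$.

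\subsection{Exterior calculus on the collar}

Put $E=x\partial_x$ and $\theta=dx/x$. Let $\dS$, $\delta_x$ and $\Delta_x$ be the differential, codifferential and Hodge Laplacian of $(\Sigma,h_x)$, and let $\deS=\delta_0$. Define an endomorphism $\sH$, with coefficients in $\cR$, by $\partial_x\la\alpha,\beta\ra_x=\la\sH\alpha,\beta\ra_x$ for fixed $\alpha,\beta$. A $p$-form splits as $\omega=\omega^t+\theta\wedge\omega^\nu$, and its squared $L^2$ norm on the collar is $\int x^{2p-n}(\|\omega^t\|_x^2+x^{-2}\|\omega^\nu\|_x^2)\,dx/x$. Hence
\begin{equation}\label{ddelta}
\begin{aligned}
d\omega&=\dS\omega^t+\theta\wedge(E\omega^t-\dS\omega^\nu),\\
\delta\omega&=x^2\delta_x\omega^t-(E-n+2p-2+x\sH)\omega^\nu-x^2\theta\wedge\delta_x\omega^\nu .
\end{aligned}
\end{equation}
Let $M_\ep$ be the complement of $[0,\ep)\times\Sigma$. For a $p$-form $\omega$ and a $(p+1)$-form $\eta$, Stokes' formula is
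\begin{equation}\label{stokes}
\int_{M_\ep}(\omega,\delta\eta)-(d\omega,\eta)=\ep^{2p-n}\la\omega^t,\eta^\nu\ra_\ep .
\end{equation}

We shall write forms as
\[
A=a+x\,dx\wedge c=:(a,c),
\]
with $a$ and $c$ tangential. Then $dA=\dS a+\theta\wedge e$, where $e:=Ea-x^2\dS c$. The components $(a,c)$ define a bundle $\cV$ over $M$, equal to the form bundle in the interior. We denote by $\cR^p$ the $p$-forms whose components have coefficients in $\cR$.

\subsection{The gauge fixed operator}

Fix a real function $V\not\equiv0$, smooth and supported away from the collar, with $V\ge0$ if $\Im\ell\ge0$ and $V\le0$ otherwise. For a $k$-form $A$ put
\begin{equation}\label{defL}
\psi:=x^{-2}\delta A,\qquad PA:=\delta dA+m^2A,\qquad \cL A:=PA+(1+iV)x^2d\psi .
\end{equation}
Thus $A$ is a Proca field if and only if $\cL A=0$ and $\psi=0$. Moreover
\begin{equation}\label{deltaL}
\delta\cL A=\delta\big((1+iV)x^2d\psi\big)+m^2x^2\psi .
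\end{equation}
The principal symbol of $\cL$ has eigenvalues $|\xi|_g^2$ and $(1+iV)|\xi|_g^2$.

\begin{lemma}\label{normal}
On the collar, with $\delta_x'=\partial_x\delta_x$,
\[
\cL\begin{pmatrix}a\\ c\end{pmatrix}=\big(\ell^2-(E-\mu)^2+x^2\Delta_x\big)\begin{pmatrix}a\\ c\end{pmatrix}
+\begin{pmatrix}-x\sH Ea+x^2\big(2\dS+x[\sH,\dS]\big)c\\ x\delta_x'a-E(x\sH c)\end{pmatrix}.
\]
\end{lemma}

\begin{proof}
From~\eqref{ddelta} we obtain
\begin{align}
\delta dA&=\big(x^2\delta_x\dS a-(E-2\mu+x\sH)e,\ -\delta_xe\big),\label{ddA}\\
\psi=(\psi_1,\psi_2)&=\big(\delta_xa-(E-2\mu+x\sH)c,\ -\delta_xc\big),\label{psi}\\
x^2d\psi&=\big(x^2\dS\psi_1,\ E\psi_1-x^2\dS\psi_2\big).\notag
\end{align}
Add the first and third lines, and use $m^2-E(E-2\mu)=\ell^2-(E-\mu)^2$.
\end{proof}

In particular
\begin{equation}\label{ind}
\cL=\ell^2-(E-\mu)^2+xR,
\end{equation}
where $R$ is a second order operator in $E$ and tangential derivatives, with coefficients in $\cR$.

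\subsection{Formal solutions and boundary data}

Let $\cF^p$ be the space of forms
\begin{equation}\label{F}
A=\begin{cases}
x^{\mu-\ell}F+x^{\mu+\ell}G,&2\ell\notin\mathbb Z,\\
x^{\mu-\ell}F+x^{\mu+\ell}\log x\,G,&2\ell\in\mathbb N,\\
-x^\mu\log x\,F+x^\mu G,&\ell=0,
\end{cases}
\qquad F,G\in\cR^p .
\end{equation}
The \emph{Dirichlet datum} of $A$ is $\cD A:=F|_\Sigma$. The forms of the \emph{second kind} make up the subspace $\cF^p_+:=x^{\mu+\ell}\cR^p$. On it $\cD=0$, and we put $\cN(x^{\mu+\ell}G):=G|_\Sigma$. We keep $\mu=\frac n2-k$ for every $p$, and drop the superscript when $p=k$.

\begin{lemma}\label{formal}
Let $\cL$ be any operator of the form~\eqref{ind}, and let $u$ be a smooth section over $\Sigma$.
\begin{enumerate}
\item For $r\in x\cF_+$ there is $A\in\cF_+$ with $\cN A=u$ and $\cL A\equiv r$. It is unique modulo $\Cd$.
\item There is $A\in\cF$ with $\cD A=u$ and $\cL A\equiv0$. If $2\ell\in\mathbb N$, one may instead require $\cL A\equiv r$ for any given $r\in\cF_+$.
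\item If $A\in\cF$, $\cL A\equiv0$ and $\cD A=0$, then $A\in\cF_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider $\ell^2-(E-\mu)^2$ acting on $x^s$ times polynomials in $\log x$. For $s\ne\mu\pm\ell$ it is bijective and preserves the degree. For $s=\mu+\ell$ with $\ell\ne0$ it is onto and lowers the degree by one. Its kernel is spanned by $x^{\mu\pm\ell}$, or by $x^\mu$ and $x^\mu\log x$ if $\ell=0$. Parts (1) and (2) follow by recursion and Borel summation. For (3), subtract the solution from (1), with $r=0$, that has the same coefficient of $x^{\mu+\ell}$ as $A$. A term of lowest order in the difference would lie in the kernel just described, and those coefficients vanish. So the difference lies in $\Cd$.
\end{proof}

If $A\in\cF$ and $\cD A=(f,\phi)$, then~\eqref{psi} shows that $\psi\in\cF^{k-1}$ and $\cD\psi=(\deS f+(\mu+\ell)\phi,-\deS\phi)$. We therefore call a pair $(f,\phi)$ of forms or currents on $\Sigma$, of degrees $k$ and $k-1$, \emph{compatible} if
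\begin{equation}\label{compat}
\deS f+(\mu+\ell)\phi=0,\qquad \deS\phi=0 .
\end{equation}
For $\ell\ne-\mu$, the datum $f$ is free and determines $\phi$. For $\ell=-\mu$, the condition says that $f$ and $\phi$ are coclosed. Up to the sign of $\phi$, the smooth compatible pairs are the boundary west tractors of~\cite{GLW}. We denote their space by $W$. In the same way, a coclosed $A\in\cF_+$ with $\cN A=(f',\phi')$ satisfies
\begin{equation}\label{compatN}
\deS f'+(\mu-\ell)\phi'=0 .
\end{equation}

\begin{lemma}\label{constraint}
If $A\in\cF$, $\cD A\in W$ and $\delta\cL A\equiv0$, then $\psi\in\cF_+^{k-1}$.
\end{lemma}

\begin{proof}
The operator $\hat\delta=x^{-2}\delta x^2$ is given by~\eqref{ddelta} with $n-2$ in place of $n$. Since $\frac{n-2}2-(k-1)=\mu$, the computation of Lemma~\ref{normal} shows that $\hat\cL=\hat\delta d+m^2+x^2d\,x^{-2}\hat\delta$ has the form~\eqref{ind} on $(k-1)$-forms. Now $\hat\delta\psi=0$, so on the collar $\hat\cL\psi=x^{-2}\delta\cL A\equiv0$ by~\eqref{deltaL}. As $\cD\psi=0$, Lemma~\ref{formal}(3) applies.
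\end{proof}

To treat rough data, let $\cA^s_t$ be the space of sections on the collar with $\|E^ju(x)\|_{H^t(\Sigma)}=O(x^s)$ as $x\to0$, for all $j$. If $s+\Re\lambda>0$, then $E+\lambda$ is invertible on $\cA^s_t$, with inverse $u\mapsto\int_0^1\tau^{\lambda-1}u(\tau x)\,d\tau$. If $s+\Re\lambda<0$, integration from $x_0/2$ gives a right inverse.

\begin{lemma}\label{weak}
A Proca field of moderate growth has an asymptotic expansion of the type~\eqref{F} whose coefficients are currents. Here a remainder of order $s$ is an element of $\cA^s_t$ for some $t=t(s)$. The resulting datum $\cD A$ is compatible.
\end{lemma}

\begin{proof}
We have $(d\delta+\delta d+m^2)A=0$. Interior elliptic estimates are uniform on $g$-balls of a fixed small radius, so $A\in\cA^s_0$ for some $s$. Suppose that $A$ is a finite sum of terms $x^{\mu\pm\ell+j}(\log x)^pu_{jp}$ and a remainder in $\cA^s_t$. Then $xRA$ has the same form, with a remainder in $\cA^{s'}_{t'}$ for any $s'<s+1$ and some $t'$. Choose $s'\neq\mu\pm\Re\ell$ and integrate the equation $(\ell^2-(E-\mu)^2)A=-xRA$. This shows that $A$ too has such an expansion with remainder in $\cA^{s'}_{t'}$. Iteration gives a full expansion. The recursion of Lemma~\ref{formal} shows that it has the type~\eqref{F}, and the leading coefficient of~\eqref{psi} gives~\eqref{compat}.
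\end{proof}

\section{Global theory of Laplace--Robin operators}

Here we prove the analytic results that turn formal solutions into exact ones. Give $M$ a smooth metric equal to $dx^2+h_0$ on the collar. Give $\cV$ a metric and a metric connection $\nabla$ which are independent of $x$ on the collar and respect the splitting $(a,c)$. Norms and Sobolev spaces in this Section refer to these structures, and inner products are Hermitian. Let $T_x$ be the operator on $\Sigma$ with quadratic form $q_x(v)=\int_\Sigma h_x^{ij}\,\nabla_iv\cdot\overline{\nabla_jv}\;dv_{h_0}$.

\begin{definition}\label{LR}
A second order operator $\cL$ on $\cV$ has \emph{Laplace--Robin type} if the following hold. In the interior its coefficients are smooth and the eigenvalues of its principal symbol have positive real part. On the collar
\[
\cL=\ell^2-(E-\mu)^2+x^2T_x+xN+x^2B_1+xB_0 .
\]
Here all coefficients lie in $\cR$, the operator $B_j$ has order $j$ in $\partial_x$ and tangential derivatives, and $N$ is a tangential first order operator which is strictly triangular for the splitting.
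\end{definition}

By Lemma~\ref{normal} the operator~\eqref{defL} has this type, with $N(a,c)=(0,\delta'_xa)$. Put $Y=x^{-\mu-\ell-1}\cL\,x^{\mu+\ell}$. On the collar, with a new $B_0$,
\begin{equation}\label{Y}
Y=x(T_x-\partial_x^2)-(2\ell+1)\partial_x+N+xB_1+B_0 .
\end{equation}
We let $Y$ act on the Hilbert space
\[
\cH=\{v\in H^1(M;\cV):\ x\nabla^2v\in L^2\}.
\]
It contains all sections with coefficients in $\cR$. Sections smooth up to $\Sigma$ are dense in it, as one sees by replacing $v(x)$ with $v(x+\tau)$ near $\Sigma$ and mollifying.

\subsection{The Fredholm property}

\begin{proposition}\label{fred}
For $\Re\ell>-\frac14$ the operator $Y:\cH\to L^2$ is Fredholm of index zero, and
\begin{equation}\label{est}
\|v\|_\cH\le C(\|Yv\|+\|v\|).
\end{equation}
\end{proposition}

\begin{proof}
Let $v$ be smooth and supported in $\{x<\ep\}$, and put $Y_1=x(T_x-\partial_x^2)-(2\ell+1)\partial_x$. Integration by parts gives
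\[
-\Re\,(Y_1v,\partial_xv)_{L^2}=\big(2\Re\ell+\tfrac12\big)\|\partial_xv\|^2+\tfrac12\int(q_x+x\,\partial_xq_x)(v)\,dx .
\]
There are no boundary terms, because of the factor $x$. For small $\ep$ we deduce $\|\nabla v\|\le C\|Y_1v\|$, with $C$ independent of $\ep$. Also $\|v\|\le\ep\|\partial_xv\|$. The section $xv$ vanishes on $\Sigma$ and satisfies $(T_x-\partial_x^2)(xv)=Y_1v+(2\ell-1)\partial_xv$. The $H^2$ estimate for the Dirichlet problem with Lipschitz coefficients therefore gives $\|v\|_\cH\le C\|Y_1v\|$.

We apply this to the two components of $v$ in turn. Since $N$ is strictly triangular, we get $\|v\|_\cH\le C\|(Y_1+N)v\|$. The other terms of~\eqref{Y} are bounded by $C\ep\|\nabla v\|$, and so can be absorbed. A partition of unity and interior estimates now give~\eqref{est}. As $\cH\subset L^2$ is compact, $Y$ has closed range and finite dimensional kernel.

Let $Y_0=\nabla^*x\nabla+1$, which equals $x(T_0-\partial_x^2)-\partial_x+1$ on the collar. The argument above applies to each of the operators $(1-t)Y+tY_0$, $0\le t\le1$. The index is constant along a path of semi-Fredholm operators, so it suffices to show that $Y_0$ is bijective. It is injective because $(Y_0v,v)_{L^2}\ge\|v\|^2$.

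Suppose that $w\in L^2$ is orthogonal to the range of $Y_0$. Then $w$ is smooth in the interior and $Y_0w=0$ there. Its component $w_j(x)$ along an eigensection $\varphi_j$ of $T_0$, with eigenvalue $\lambda_j\ge0$, solves $(xw_j')'=(1+\lambda_jx)w_j$. So $w_j=p_1+p_2\log x$, where $p_1,p_2$ are analytic and $p_2$ is a multiple of the regular solution. Orthogonality to $Y_0(\chi\varphi_j)$ gives $p_2(0)=0$, so $p_2=0$. Hence
\[
xw_j'\bar w_j=\int_0^x\big(t|w_j'|^2+(1+\lambda_jt)|w_j|^2\big)\,dt\ge0 .
\]
Summing over $j$ and integrating by parts on $M_\ep$, we find
\[
\int_{M_\ep}x|\nabla w|^2+|w|^2=-\ep\sum_jw_j'(\ep)\bar w_j(\ep)\le0 .
\]
Thus $w=0$.
\end{proof}

\subsection{Boundary regularity}

From now on $\Re\ell\ge0$ again.

\begin{proposition}\label{reg}
If $v\in\cH$ and $Yv$ has coefficients in $\cR$, then so has $v$.
\end{proposition}

\begin{proof}
Let $Z$ be $\chi$ times a vector field on $\Sigma$, and let $U_t$ be its flow, lifted to $\cV$ by parallel transport. The flow preserves $x$, and the coefficients in~\eqref{Y} have bounded tangential derivatives. Hence $t^{-1}[Y,U_t]:\cH\to L^2$ is bounded uniformly for small $t$. Applying~\eqref{est} to $t^{-1}(U_tv-v)$ gives $\nabla_Zv\in\cH$. Iterated commutators of $Y$ with such derivatives are also bounded from $\cH$ to $L^2$. So, by induction, all tangential derivatives of $v$ lie in $\cH$.

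Equation~\eqref{Y} expresses $E\partial_xv$ through $Yv$, $\partial_xv$ and tangential derivatives of $v$. By induction on $j$, the section $E^j\partial_xv$ and its tangential derivatives lie in $L^2$. Sobolev embedding in the variable $\log x$ gives $Ev\in\cA^{1/2}_t$ for all $t$. Therefore $v_0=v|_\Sigma$ is smooth and $v-v_0\in\cA_t^{1/2}$.

By Lemma~\ref{formal}(1) there is $\hat v$, with coefficients in $\cR$, such that $\hat v|_\Sigma=v_0$ and $Y\hat v\equiv Yv$. Let $r=v-\hat v$. Suppose that $r\in\bigcap_t\cA^s_t$ with $s>0$, as holds for $s=\frac12$. Then $E(E+2\ell)r\in\bigcap_t\cA^{s+1}_t$. Since $E(E+2\ell)$ is invertible on both spaces, $r\in\bigcap_t\cA_t^{s+1}$. Hence $r\in\Cd$.
\end{proof}

Combining the two Propositions gives the following.

\begin{corollary}\label{alt}
If $\cL$ has Laplace--Robin type, then $\ker(\cL|_{\cF_+})=x^{\mu+\ell}\ker Y$ is finite dimensional. The codimension of $\Cd\cap\cL\cF_+$ in $\Cd$ is at most $\dim\ker(\cL|_{\cF_+})$.
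\end{corollary}

\subsection{Unique continuation}

We use Aronszajn's theorem~\cite{Ar}: on a connected Riemannian manifold, a solution of a smooth linear system whose principal part is the scalar Laplacian vanishes identically if it vanishes on an open set. Its analogue at infinity is as follows.

\begin{lemma}\label{ucp}
A Proca field in $\Cd$ is zero.
\end{lemma}

\begin{proof}
In this proof we use the measure $x^{-1}dx\,dv_{h_0}$. Let $u\in\Cd$ be supported in $\{x<\ep\}$ with $\ep$ small, and let $\tau\ge1$. Then $L_\tau:=x^{-\tau}(x^2T_x-E^2)x^\tau=\Theta-2\tau E$, where $\Theta=x^2T_x-E^2-\tau^2$ is symmetric. Integration by parts gives
\begin{align*}
\|L_\tau u\|^2&=\|\Theta u\|^2+4\tau^2\|Eu\|^2+2\tau\int x^2(2q_x+x\,\partial_xq_x)(u)\,\frac{dx}x,\\
\tau^2\|u\|^2&=\|Eu\|^2+\int x^2q_x(u)\,\frac{dx}x-(\Theta u,u)_{L^2}.
\end{align*}
Hence $\tau^3\|u\|^2+\tau\|x\nabla u\|^2\le C\|L_\tau u\|^2$. The operator $\cL-(x^2T_x-E^2)$ is a combination of $1$ and $x\nabla$ with bounded coefficients. So for large $\tau$ the same estimate holds with $x^{-\tau}\cL x^\tau$ in place of $L_\tau$. Take $u=x^{-\tau}\chi A$, where $\chi$ is supported in $\{x<\ep\}$ and equals $1$ for $x\le\ep/2$. We get $\|x^{-\tau}\chi A\|\le C(\ep/2)^{-\tau}$. Letting $\tau\to\infty$ shows that $A=0$ for $x<\ep/2$, and Aronszajn's theorem finishes the proof.
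\end{proof}

\section{Higher form Proca equations}

The global form of the boundary problem of~\cite{GLW} is the following.

\begin{problem}\label{prob}
Given a compatible pair of currents $(f,\phi)$, find all Proca fields $A$ of moderate growth with $\cD A=(f,\phi)$.
\end{problem}

Let $\cK$ be the space of Proca fields in $\cF_+$. It is finite dimensional by Corollary~\ref{alt}. We call $\ell$ \emph{exceptional} if $\cK\ne0$. Recall that $I^p$ is the image of $H^p(M)\to H^p(\Sigma)$. A coclosed current of degree $p$ defines, through $\la\cdot,\cdot\ra$, a functional on $H^p(\Sigma)$. The symbol $\perp$ refers to this functional.

\begin{theorem}\label{main}
Let $(M,g)$ be as in Section~\ref{conv}, let $0\le k\le n$ and let $\Re\ell\ge0$. Solutions of Problem~\ref{prob} are unique modulo $\cK$, and they lie in $\cF$ if and only if the datum is smooth. The space $\cK$ and the solvable data are as follows.
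\begin{enumerate}
\item Suppose $m\ne0$. The Problem is solvable if and only if $\la f,f'\ra=0$ for all $(f',\phi')\in\cN\cK$, and these are $\dim\cK$ independent conditions. The exceptional $\ell$ with $m\neq0$ form a finite subset of $[0,|\mu|)$. For all other $\ell$ with $m\ne0$, each $f$ has exactly one solution.
\item Suppose $m=0$ and $k<\frac n2$. The Problem is always solvable, and $\cK\cong H^k(M,\Sigma)$.
\item Suppose $m=0$ and $k>\frac n2$. The Problem is solvable if and only if $f\perp I^k$ and $\phi\perp I^{k-1}$. Moreover $\cK\cong H^k(M)$.
\item Suppose $m=0$ and $k=\frac n2$. The Problem is solvable if and only if $f\perp I^k$ and $\phi\perp H^{k-1}(\Sigma)$. There is an exact sequence $0\to H^k(M,\Sigma)\to\cK\to I^k\to0$.
\end{enumerate}
\end{theorem}

We call a compatible pair \emph{admissible} if it satisfies the relevant conditions of the Theorem. In Sections~\ref{tools}--\ref{massless} we show that these conditions are necessary, we compute $\cK$, and we solve the Problem in $\cF$ for smooth admissible data. Section~\ref{currents} completes the proof.

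\subsection{The transversality condition}\label{tools}

The first task is to recover $\delta A=0$ from the equation $\cL A=0$.

\begin{lemma}\label{energy}
Let $\psi\in\cF^{k-1}_+$ satisfy $\delta((1+iV)x^2d\psi)+m^2x^2\psi=0$. If $m\ne0$ then $\psi=0$, and if $m=0$ then $d\psi=0$.
\end{lemma}

\begin{proof}
Let $\psi_0$ be the first component of $\cN\psi$. Pairing the equation with $\bar\psi$ and using~\eqref{stokes} gives
\[
\int_{M_\ep}x^2\big((1+iV)|d\psi|^2+m^2|\psi|^2\big)+(\mu+\ell)\,\ep^{2\Re\ell}\|\psi_0\|^2\longrightarrow0\qquad(\ep\to0).
\]
If $m=0$, then either $\ell>0$ or $\mu+\ell=0$, and the real part gives $d\psi=0$.

Suppose $m\ne0$. The quantities $V$, $\Im m^2=2\Re\ell\,\Im\ell$ and $\Im\ell$ are all nonnegative or all nonpositive. So the imaginary part gives $Vd\psi=0$. The equation then shows that $\psi=0$ where $V\ne0$. It also shows that $\hat\delta\psi=0$ and $(\hat\delta d+d\hat\delta+m^2)\psi=0$ everywhere, where $\hat\delta=x^{-2}\delta x^2$. By Aronszajn's theorem, $\psi=0$.
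\end{proof}

For $A\in\cK$ with $\cN A=(f',\phi')$, the same integration by parts gives
\begin{equation}\label{energyA}
\int_{M_\ep}\big(|dA|^2+m^2|A|^2\big)+(\mu+\ell)\,\ep^{2\Re\ell}\|f'\|^2\longrightarrow0 .
\end{equation}

The next Lemma is where the vanishing of the index is used.

\begin{lemma}\label{count}
Let $W'\subset W$ be a subspace, and let $\cZ$ be a finite dimensional space of $k$-forms. Assume that $\cZ\subset\Cd$, or that $2\ell\in\mathbb N$ and $\cZ\subset\cF_+$. Suppose that
\begin{equation}\label{star}
A\in\cF,\quad \cD A\in W',\quad \cL A\in\cZ\quad\Longrightarrow\quad A\text{ is a Proca field.}
\end{equation}
Then $\ker(\cL|_{\cF_+})=\cK$. If $W''\subset W'$ consists of the data attained by Proca fields in $\cF$, then
\[
\dim(W'/W'')+\dim\cZ\le\dim\cK .
\]
\end{lemma}

\begin{proof}
The first claim is immediate from~\eqref{star}. Given $(u,z)\in W'\oplus\cZ$, Lemma~\ref{formal}(2) provides $A\in\cF$ with $\cD A=u$ and $\cL A-z\in\Cd$. By Lemma~\ref{formal}(3), the class of $\cL A-z$ in $\Cd/(\Cd\cap\cL\cF_+)$ does not depend on the choice of $A$. This defines a linear map from $W'\oplus\cZ$ to a space of dimension at most $\dim\cK$, by Corollary~\ref{alt}. If $(u,z)$ is in its kernel, we may arrange that $\cL A=z$. Then $A$ is a Proca field, so $z=0$ and $u\in W''$.
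\end{proof}

\subsection{Massive fields}\label{massive}

Suppose $m\neq0$. By~\eqref{deltaL} and Lemmas~\ref{constraint} and~\ref{energy}, condition~\eqref{star} holds with $W'=W$ and $\cZ=0$. So the data of Proca fields in $\cF$ have codimension at most $\dim\cK$ in $W$.

For any two Proca fields $A,A'$, formula~\eqref{stokes} gives
\begin{equation}\label{wron}
x^{-2\mu}\big(\la a,e'\ra_x-\la e,a'\ra_x\big)=0,\qquad 0<x<x_0 .
\end{equation}
Put $\kappa=2\ell$ if $\ell\ne0$, and $\kappa=1$ if $\ell=0$. Let $A$ have moderate growth and datum $(f,\phi)$, and let $A'\in\cK$ have $\cN A'=(f',\phi')$. Then the left side of~\eqref{wron} tends to $\kappa\la f,f'\ra$ as $x\to0$. Thus the conditions in (1) are necessary.

The map $A'\mapsto f'$ is injective on $\cK$. Indeed, if $f'=0$ then $\phi'=0$ by~\eqref{compatN}, since $\ell\ne\mu$. Then $A'\in\Cd$ by Lemma~\ref{formal}(1), and $A'=0$ by Lemma~\ref{ucp}. So the smooth admissible data have codimension exactly $\dim\cK$ in $W$, and all of them are attained.

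We now locate the exceptional weights. If $\Re\ell>0$ and $m^2$ is non-real or positive, then~\eqref{energyA} gives $\cK=0$. If $\ell$ is imaginary and nonzero, the imaginary part of~\eqref{energyA} gives $f'=0$, and again $\cK=0$. Only $\ell\in[0,|\mu|)$ remains. For a fixed $V\ge0$, the operators $Y=Y(\ell):\cH\to L^2$ form a holomorphic Fredholm family on $\Re\ell>-\frac14$. They are invertible for real $\ell>|\mu|$. By the analytic Fredholm theorem they are invertible off a discrete subset of this half-plane. Hence $[0,|\mu|]$ contains only finitely many exceptional weights.

\subsection{Massless fields}\label{massless}

Now $m=0$, so $\ell=|\mu|$ and $\cF_+^p\subset\cR^p$. We take $W'$ to be the space of smooth admissible data. In each case we shall find a space $\cZ$ satisfying~\eqref{star} with $\dim\cK\le\dim\cZ$. Lemma~\ref{count} then gives $W''=W'$ and $\dim\cK=\dim\cZ$. We identify $H^k(M,\Sigma)$ with the compactly supported cohomology $H^k_c$ of the interior.

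Three observations are common to all cases. First, let $A=(a,c)\in\cR^p$ be closed. Then $\partial_xa=x\,\dS c$, so
\begin{equation}\label{homot}
A=\omega_A+d\beta_A,\qquad \beta_A:=\chi\int_0^xt\,c(t)\,dt ,
\end{equation}
where $\omega_A$ is smooth and closed, and equals the pullback of $a|_\Sigma$ near $\Sigma$. In particular $[a|_\Sigma]\in I^p$. If $a|_\Sigma=0$ and $A\in x^s\cR^p$ with $s\ge0$, then $a$ and $\beta_A$ are $O(x^{s+2})$.

Second, every $A\in\cK$ is closed, by~\eqref{energyA}. If $\omega_A=d\beta$, then~\eqref{stokes} gives
\begin{equation}\label{inj}
\int_{M_\ep}|A|^2=-\ep^{-2\mu}\la\bar\beta^t+\bar\beta_A,c\ra_\ep .
\end{equation}

Third, if $A=(a,c)$ is any $k$-form for which $\psi=x^{-2}\delta A$ is closed, then
\begin{equation}\label{kill}
\int_{M_\ep}x^2|\psi|^2=\int_{M_\ep}(\bar\psi,\delta A)=\ep^{-2\mu}\la\bar\psi_1,c\ra_\ep .
\end{equation}

\subsubsection{True forms: $k<\frac n2$}

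Here $\ell=\mu>0$ and $\cF_+=x^{2\mu}\cR^k$. Choose closed forms $\eta$ representing a basis of $H^{n+1-k}(M)$, each of which is pulled back from $\Sigma$ near the boundary. Let $\cZ$ be the span of the forms $*\eta$. These are coclosed, and near $\Sigma$ they have the form $(0,\pm x^{2\mu}*_{h_x}\eta)$, so they lie in $\cF_+$. By Poincar\'e duality, integration pairs $\cZ$ perfectly with $H_c^k$.

Let $A$ satisfy the hypotheses of~\eqref{star}, with $\cL A=z$. By Lemmas~\ref{constraint} and~\ref{energy}, $\psi$ lies in $\cF^{k-1}_+$ and is closed. So $z=\delta dA$, which annihilates $H^k_c$, and thus $z=0$. Next, $\psi_1=O(x^{2\mu+2})$ and $c=O(1)$, so~\eqref{kill} gives $\psi=0$. This proves~\eqref{star}.

For $A\in\cK$ the form $\omega_A$ has compact support in the interior. If $\omega_A=d\beta$ with $\beta$ compactly supported, then~\eqref{inj} gives $A=0$. So $A\mapsto[\omega_A]$ embeds $\cK$ in $H^k_c$. By Lemma~\ref{count} it is an isomorphism.

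\subsubsection{Dual weight: $k>\frac n2$}

Here $\ell=-\mu>0$ and $\cF_+=\cR^k$. Let $A$ have datum $(f,\phi)$, and let $\omega,\omega'$ be smooth closed forms on $M$ of degrees $k$ and $k-1$. By~\eqref{stokes},
\begin{equation}\label{pair}
\lim_{\ep\to0}\int_{M_\ep}(\omega,\delta dA)=-\kappa\la\omega^t,f\ra,\qquad
\lim_{\ep\to0}\int_{M_\ep}(\omega',\delta A)=\la\omega'^{\,t},\phi\ra .
\end{equation}
So the conditions in (3) are necessary.

By Poincar\'e duality there is a space $\cZ_c$ of coclosed $k$-forms, compactly supported in the interior, which pairs perfectly with $H^k(M)$. Take $\cZ=\cZ_c$, and let $A$ satisfy the hypotheses of~\eqref{star} with $\cL A=z$. As before $\psi\in\cF_+^{k-1}$ is closed, and $z=\delta dA$. Since $f\perp I^k$, formula~\eqref{pair} gives $z=0$. The right side of~\eqref{kill} tends to $\la\bar\psi_1|_\Sigma,\phi\ra$. This vanishes, because $[\bar\psi_1|_\Sigma]\in I^{k-1}$. So $\psi=0$ and~\eqref{star} holds.

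If $A\in\cK$ and $\omega_A=d\beta$ with $\beta$ smooth on $M$, then~\eqref{inj} gives $A=0$, since $\mu<0$. So $\cK$ embeds in $H^k(M)$. By Lemma~\ref{count} the embedding is an isomorphism.

\subsubsection{Middle degree: $k=\frac n2$}

Here $\ell=\mu=0$ and $A=G-\log x\,F$. The first formula of~\eqref{pair} still holds, so $f\perp I^k$ is necessary. Let $f'$ be the first component of $G|_\Sigma$. By~\eqref{psi}, the constant term in the expansion of $\psi_1$ is
\begin{equation}\label{const}
\deS f'+\phi .
\end{equation}
For a Proca field this vanishes. So $\phi$ is coexact, and for coclosed $\phi$ this is equivalent to $\phi\perp H^{k-1}(\Sigma)$.

Choose a space $\Gamma$ of closed $(k-1)$-forms on $\Sigma$ which maps isomorphically onto a complement of $I^{k-1}$ in $H^{k-1}(\Sigma)$. With $\cZ_c$ as above, put
\[
\cZ=\{z+x^2d(\chi\gamma):\ z\in\cZ_c,\ \gamma\in\Gamma\}\subset\Cd .
\]
Let $A\in\cF$ have admissible datum, with $\cL A=z+x^2d(\chi\gamma)$. Lemma~\ref{constraint} gives $\psi\in\cF_+^{k-1}=\cR^{k-1}$. Since $V=0$ on the collar, $\psi-\chi\gamma$ satisfies the equation of Lemma~\ref{energy}, and so is closed. Thus $\psi_1|_\Sigma-\gamma$ is closed, with class in $I^{k-1}$. Then $\psi_1|_\Sigma$ is closed, and it is coexact by~\eqref{const}. Hence $\psi_1|_\Sigma=0$, and it follows that $\gamma=0$. Now $z=\delta dA$, so $z=0$ by~\eqref{pair}. Finally $\psi_1=O(x^2)$ and $c=O(\log x)$, so~\eqref{kill} gives $\psi=0$. This proves~\eqref{star}.

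Taking $A=0$ in this argument shows that $\cZ\cong\cZ_c\oplus\Gamma$. The long exact sequence of $(M,\Sigma)$ then gives
\[
\dim\cZ=\dim H^k(M)+\dim H^{k-1}(\Sigma)-\dim I^{k-1}=\dim H^k_c+\dim I^k .
\]
For $A\in\cK$, the form $a|_\Sigma$ is closed with class in $I^k$, and it is coclosed by~\eqref{compatN}. If the class vanishes, then $a|_\Sigma=0$ and $\omega_A$ has compact support. On the space of such $A$, the map $A\mapsto[\omega_A]\in H^k_c$ is injective by~\eqref{inj}. So $\dim\cK\le\dim\cZ$. By Lemma~\ref{count} equality holds, and this gives the exact sequence in (4).

\subsection{Boundary currents}\label{currents}

We now finish the proof of Theorem~\ref{main}. In all cases we have shown that $\ker(\cL|_{\cF_+})=\cK$.

Fix a positive smooth density on the interior which equals $x^{-2\mu-1}dx\,dv_{h_0}$ on the collar. With the metric of $\cV$ it defines a bilinear pairing $\int A\cdot A'$. Let $\cL^t$ be the transpose of $\cL$ for this pairing. On the collar $(E-\mu)^t=-(E-\mu)$ and $T_x^t=T_x$, and $N^t$ is strictly triangular. So $\cL^t$ has Laplace--Robin type. Put
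\[
\cO=\{A'\in\cF_+:\cL^tA'\in\Cd\}.
\]
By Lemma~\ref{formal}(1), $\cN$ maps $\cO$ onto the smooth sections over $\Sigma$.

Let $A'\in\cO$. Let $A$ be a Proca field of moderate growth, or an element of $\cF_+$ with $\cL A\in\Cd$. Integrating by parts on $M_\ep$ produces the boundary term $\ep^{-2\mu}(\la A,EA'\ra-\la EA,A'\ra)+o(1)$. Hence
\begin{equation}\label{green}
\int A\cdot\cL^tA'-\cL A\cdot A'=\kappa\la\cD A,\cN A'\ra .
\end{equation}

Let $\cK^\perp\subset\Cd$ be the annihilator of $\cK$. We claim that $\cL^t\cO=\cK^\perp$. The inclusion $\subset$ follows from~\eqref{green}. The same formula shows that $\ker(\cL^t|_{\cF_+})$ annihilates $\Cd\cap\cL\cF_+$. By Corollary~\ref{alt} for $\cL$, this kernel therefore has dimension at most $\dim\cK$. By Corollary~\ref{alt} for $\cL^t$, the space $\cL^t\cO$ has codimension at most $\dim\cK$ in $\Cd$. This proves the claim.

\emph{Uniqueness.} Let $A$ be a Proca field of moderate growth with $\cD A=0$. By~\eqref{green} it annihilates $\cK^\perp$, so $A\in\cK$.

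\emph{Regularity.} If $\cD A$ is smooth, then it is a smooth admissible datum, and so is attained by a Proca field in $\cF$. By uniqueness $A\in\cF$. The converse is clear.

\emph{Existence.} Every admissible pair of currents $u$ is the limit of a sequence of smooth admissible pairs $u_j$. For $m=0$ apply the heat operators $e^{-\Delta_0/j}$. For $m\ne0$ approximate $f$ by smooth forms, and correct these in a fixed finite dimensional space to meet the conditions in (1).

Let $A_j\in\cF$ be Proca fields with $\cD A_j=u_j$. Adding elements of $\cK$, we may assume that they annihilate a fixed complement of $\cK^\perp$ in $\Cd$. By~\eqref{green} and the claim, $\int A_j\cdot r$ converges for every $r\in\Cd$. By the Banach--Steinhaus theorem, the limit $A$ is a continuous functional on the Fr\'echet space $\Cd$. It solves~\eqref{proca} in the interior, so it is smooth there. Elliptic estimates on $g$-balls of fixed radius show that it has moderate growth. Passing to the limit in~\eqref{green} gives $\la\cD A-u,\cN A'\ra=0$ for all $A'\in\cO$. Thus $\cD A=u$. \qed

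\subsection{Exceptional masses}

The interval in part (1) of Theorem~\ref{main} cannot be reduced.

\begin{proposition}\label{sharp}
For every $k$ and every $\ell\in[0,|\mu|)$ there is a smooth AH manifold on which $\ell$ is exceptional.
\end{proposition}

\begin{proof}
Suppose first that $\mu>0$. Consider $g=dt^2+\rho(t)^2h$ on $\mathbb R\times T^n$ with $h$ flat, and let $\omega\ne0$ be a parallel $k$-form on $T^n$. Then $A=u(t)\omega$ is a Proca field if $u''+2\mu(\rho'/\rho)u'=m^2u$. Since $m^2<0$, we can choose a smooth odd function $p$, positive for $t>0$, which equals $-m^2t$ near $0$ and $\mu+\ell$ for large $t$. Define positive even functions $u$ and $\rho$ by
\[
\frac{u'}u=-p,\qquad \frac{\rho'}\rho=\frac{p^2-p'-m^2}{2\mu p}.
\]
These are smooth, and the equation for $u$ holds. For large $t$ we have $\rho'/\rho=1$. So $g$ is AH with $x=e^{-|t|}$ near the boundary, and there $u$ is a multiple of $x^{\mu+\ell}$. Thus $A\in\cK$.

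If $\mu<0$, carry out this construction in degree $n-k$. Then $*dA$ is a nonzero element of $\cK$ in degree $k$.
\end{proof}

\begin{remark}
The Einstein condition does not remove exceptional weights. Let $h$ be a compact hyperbolic metric with a harmonic $k$-form $\omega\neq0$, and suppose $\mu\ge1$. For the hyperbolic metric $dt^2+\cosh^2\!t\,h$, the form $(\cosh t)^{1-2\mu}\omega$ lies in $\cK$ at $\ell=\mu-1$.
\end{remark}

\subsection{The product solution}

For the rest of the Article $\cR=C^\infty(M)$. The first formula below is the product of~\cite[Section 5.2]{GLW}. The second turns it into an exact solution.

\begin{proposition}\label{product}
Suppose that $2\ell\notin\mathbb Z$ and that $\ell$ is not exceptional. Let $A_0\in x^{\mu-\ell}\cR^k$ be arbitrary, and let $f$ be the first component of $\cD A_0$. For an integer $J\ge2\Re\ell$ put
\[
A^{(J)}=-\frac{\delta d}{m^2}\prod_{j=1}^J\Big(1-\frac{P}{j(2\ell-j)}\Big)A_0 .
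\]
Then the Proca field with Dirichlet datum determined by $f$ is
\begin{equation}\label{exact}
A=A^{(J)}-x^{\mu+\ell}\,Y^{-1}x^{-\mu-\ell-1}PA^{(J)} .
\end{equation}
\end{proposition}

\begin{proof}
By~\eqref{ddA}, the form $-m^{-2}\delta dA_0$ lies in $x^{\mu-\ell}\cR^k$ and has datum $(f,-\deS f/(\mu+\ell))$. It is coclosed, and $P=\cL$ on coclosed forms. On $x^{\mu-\ell+j}\cR^k$ the operator $\cL$ acts to leading order as multiplication by $j(2\ell-j)$. So each factor of the product preserves the datum and improves the error by one order. Hence $PA^{(J)}\in x^{\mu-\ell+J+1}\cR^k$, and $A^{(J)}$ agrees with the first series of $A$ through order $J$. Therefore $v=x^{-\mu-\ell}(A-A^{(J)})$ lies in $x^{J+1-2\ell}\cR^k+\cR^k\subset\cH$. It satisfies $Yv=-x^{-\mu-\ell-1}PA^{(J)}$, and $Y$ is invertible because $\cK=0$.
\end{proof}

\section{Scattering, obstructions and detours}

A global solution determines its own second series, and so defines an operator on the boundary. Let $\ell\ne-\mu$, let $f$ be a smooth $k$-form on $\Sigma$, and complete $f$ to a compatible pair.

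\begin{definition}
Suppose that $2\ell\notin\mathbb Z$ and that $\ell$ is not exceptional. The \emph{scattering operator} $S(\ell)$ sends $f$ to the first component of $G|_\Sigma$ in the expansion~\eqref{F} of its Proca field. For $2\ell\in\mathbb N$, the \emph{obstruction operator} $L_k^\ell$ sends $f$ to the first component of the logarithmic coefficient $G|_\Sigma$ of the formal solution in Lemma~\ref{formal}(2).
\end{definition}

The recursion shows that $L_k^\ell$ is a differential operator. If $h_0$ is replaced by $\Omega^2h_0$, then $x$ is multiplied by a smooth function equal to $\Omega$ on $\Sigma$. So both operators are conformally covariant, and map $k$-forms of weight $k-\frac n2+\ell$ to $k$-forms of weight $k-\frac n2-\ell$. For PE metrics, and those integers $\ell$ for which the Branson--Gover operator is defined, $L_k^\ell$ is a multiple of that operator; see~\cite{AG} and~\cite[Section 6]{GLW}.

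\begin{theorem}\label{scat}
Let $g$ be a smooth AH metric.
\begin{enumerate}
\item $S(\ell)$ is symmetric for $\la\cdot,\cdot\ra$, and it is unitary when $\Re\ell=0$.
\item $S(\ell)$ is a classical elliptic pseudodifferential operator of order $2\ell$ and index zero. Its principal symbol is
\[
2^{-2\ell}\frac{\Gamma(-\ell)}{\Gamma(\ell)}\,|\xi|^{2\ell}\Big(1-\Pi_\xi+\frac{\mu-\ell}{\mu+\ell}\,\Pi_\xi\Big),\qquad \Pi_\xi:=|\xi|^{-2}\,\xi\wedge\iota_\xi .
\]
\item For each $f$, the map $\ell\mapsto S(\ell)f\in L^2(\Sigma)$ is meromorphic on $\Re\ell>0$. Let $2\ell_0\in\mathbb N$, and suppose either that $\ell_0$ is non-exceptional with $m\ne0$, or that $\ell_0=\mu$. Then the pole at $\ell_0$ is at most simple, with residue $\frac12L_k^{\ell_0}f$.
\end{enumerate}
\end{theorem}

Part (2) shows that the Neumann problem, in which $G|_\Sigma$ is prescribed, satisfies the Fredholm alternative wherever $S(\ell)$ is defined.

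\begin{proof}
(1) Take two Proca fields with data $f_1,f_2$. Since $2\ell\notin\mathbb Z$, the constant term in the expansion of~\eqref{wron} is $2\ell(\la f_1,Sf_2\ra-\la Sf_1,f_2\ra)$. This proves symmetry. If $\Re\ell=0$, exchanging the two series gives $S(-\ell)S(\ell)=1$, and complex conjugation gives $\overline{S(\ell)}=S(-\ell)$. So $S(\ell)$ is unitary.

(2) By a partition of unity we may take $f$ supported in a coordinate chart, with variables $y$ and dual variables $\xi$. Write $|\xi|=|\xi|_{h_0(y)}$ and $t=x|\xi|$. Let $\cT$ be the space of functions $t^{-\ell}F_-(t)+t^\ell F_+(t)$ with $F_\pm$ Schwartz on $[0,\infty)$. Let $\cS^s$ consist of the matrix symbols $|\xi|^su(t,y,\xi/|\xi|)$, where $u\in\cT$ and $F_\pm$ depend smoothly on the last two variables. The operators $E$, $\partial_y$ and $x\xi_i$ preserve $\cS^s$, and $x$ maps $\cS^s$ to $\cS^{s-1}$.

Conjugate $\cL$ by $x^\mu e^{iy\cdot\xi}$ and expand its coefficients in Taylor series in $x$. By Lemma~\ref{normal} the result is a formal sum $\sum_{j\ge0}\cL_j$, where
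\[
\cL_j:\cS^s\oplus\cS^{s+1}\to\cS^{s-j}\oplus\cS^{s+1-j}.
\]
Each $\cL_j$ with $j\ge1$ contains a factor $x$, and
\[
\cL_0(a,c)=(\mathsf Ba+2ix^2\xi\wedge c,\ \mathsf Bc),\qquad \mathsf B=\ell^2-(t\partial_t)^2+t^2 .
\]
In terms of the modified Bessel function $K_\ell$, the kernel of $\mathsf B$ in $\cT$ is spanned by
\[
\mathsf k(t)=\frac{2^{1-\ell}}{\Gamma(\ell)}K_\ell(t)=t^{-\ell}(1+\cdots)+\gamma_\ell\,t^\ell(1+\cdots),\qquad\gamma_\ell=2^{-2\ell}\frac{\Gamma(-\ell)}{\Gamma(\ell)} .
\]
For $r\in t\cT$, the equation $\mathsf Bu=r$ has a unique solution in $\cT$ with prescribed $F_-(0)$. To see this, solve it formally at $t=0$, remove the flat error with the Green kernel $I_\ell(\min(t,t'))K_\ell(\max(t,t'))\,dt'/t'$, and add a multiple of $\mathsf k$. Each step preserves smooth dependence on parameters.

As $\cL_0$ is triangular, we can solve $\sum_{i\le j}\cL_iu_{j-i}=0$ successively, with $u_j\in\cS^{\ell-j}\oplus\cS^{\ell+1-j}$. We prescribe that their coefficients of $x^{-\ell}$ add up to the full symbol of $f\mapsto(f,-\deS f/(\mu+\ell))$. Since $\mathsf B(t\mathsf k')=-2t^2\mathsf k$, the leading term is
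\[
u_0=|\xi|^\ell\Big(\mathsf k-\frac{t\mathsf k'+\ell\,\mathsf k}{\mu+\ell}\,\Pi_\xi,\ \ \frac{i\,\mathsf k\,\iota_\xi}{\mu+\ell}\Big).
\]
The coefficient of $x^\ell$ in its first component is $\gamma_\ell|\xi|^{2\ell}(1-\frac{2\ell}{\mu+\ell}\Pi_\xi)$, which is the stated symbol. The corresponding coefficient of $u_j$ is homogeneous of degree $2\ell-j$.

Write $u_j=x^{-\ell}u_j^-+x^\ell u_j^+$. For $|\xi|\ge1$, and with $s_0=2\Re\ell+1$,
\[
|x^p\partial_x^q\partial_y^\alpha\partial_\xi^\beta u_j^\pm|\le C|\xi|^{s_0-j-p+q-|\beta|}.
\]
So the $u_j^\pm$ can be cut off near $\xi=0$ and summed asymptotically. Quantise the sum, multiply by $x^\mu$, and cut off to the chart. This gives an operator $U$ with values in $\cF$, and $\cD U$ is the required datum up to a smoothing operator. The symbol of $\cL U$ has order $-\infty$. Because $2\ell\notin\mathbb Z$, this is true separately for its two Taylor series at $x=0$. Hence $\cL U=x^{\mu-\ell+1}R_-+x^{\mu+\ell+1}R_+$, where $R_\pm$ have smooth kernels on $M\times\Sigma$.

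Apply the recursion of Lemma~\ref{formal} to these kernels, with the second variable as a parameter. This changes $U$ by $x^{\mu\pm\ell}$ times smooth kernels. Afterwards $\cD U$ is exactly the datum, and $\cL U$ maps currents continuously to $\Cd$. The Proca field is then $Uf-x^{\mu+\ell}Y^{-1}x^{-\mu-\ell-1}\cL Uf$. By Proposition~\ref{reg} and the closed graph theorem, $Y^{-1}$ is continuous on $C^\infty(M;\cV)$. So the second term contributes a smoothing operator to $S(\ell)$, and $S(\ell)$ is classical with the stated symbol. It is elliptic since $\ell\ne\pm\mu$, and it has index zero by symmetry.

(3) Fix $V\ge0$. By Section~\ref{massive}, $Y(\ell)^{-1}:L^2\to\cH$ is meromorphic. Take $A_0=\chi x^{\mu-\ell}f$ in~\eqref{exact}. This gives, for $0<\Re\ell<J/2$, a meromorphic family of solutions of $\cL A=0$ in $\cF$ with the required datum. They are coclosed for $\Im\ell>0$, and hence for all $\ell$. The trace on $\Sigma$ is continuous on $\cH$, so $S(\ell)f$ is meromorphic.

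Let $\nu=2\ell_0$, and now let $\sum_jx^{\mu-\ell+j}F_j(\ell)$ denote the first series. At $\ell_0$ the $F_j$ with $j<\nu$ are regular, and $F_\nu$ has at most a simple pole. So
\[
A_1(\ell)=\chi\Big(\sum_{j<\nu}x^{\mu-\ell+j}F_j+(x^{\mu-\ell+\nu}-x^{\mu+\ell})F_\nu\Big)
\]
is holomorphic near $\ell_0$. The error $x^{-\mu-\ell-1}\cL A_1$ is $O(x^{-2|\ell-\ell_0|}\log x)$, and is holomorphic with values in $L^2$. The coefficient of $x^{\mu+\ell_0}\log x$ in $A_1(\ell_0)$ is $-2\operatorname{Res}F_\nu$, so $L_k^{\ell_0}f$ is the first component of $-2\operatorname{Res}F_\nu$.

Write the Proca field as $A(\ell)=A_1(\ell)+x^{\mu+\ell}v(\ell)$. Then $v=-Y^{-1}x^{-\mu-\ell-1}\cL A_1$ and $G|_\Sigma=v|_\Sigma-F_\nu$. It remains to show that $v$ is regular at $\ell_0$. This is clear if $\ell_0$ is not exceptional.

Let $\ell_0=\mu$, and suppose that $v$ has a pole, with leading coefficient $v_*\ne0$. Then $Y(\mu)v_*=0$, so $A_*=x^{2\mu}v_*\in\cK$. By Section~\ref{massless}, $A_*$ is closed and its first component is $O(x^{2\mu+2})$. For $\ell\neq\mu$ near $\mu$, formula~\eqref{stokes} therefore gives
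\[
m^2\int_M(A(\ell),\bar A_*)=-\int_M(\delta dA(\ell),\bar A_*)=0 .
\]
The leading polar coefficient of $\int_M(A(\ell),\bar A_*)$ is $\int_M|A_*|^2\neq0$. This is a contradiction.
\end{proof}

Finally, the detour complexes of~\cite{BG,GLW} do not need the Einstein condition either.

\begin{corollary}\label{detour}
For any smooth AH metric and $k<\frac n2$, the operator $L_k:=L_k^{n/2-k}$ is symmetric, and
\[
\cdots\xrightarrow{\ \dS\ }\Omega^{k-1}\Sigma\xrightarrow{\ \dS\ }\Omega^k\Sigma\xrightarrow{\ L_k\ }\Omega^k\Sigma\xrightarrow{\ \deS\ }\Omega^{k-1}\Sigma\xrightarrow{\ \deS\ }\cdots
\]
is a complex.
\end{corollary}

\begin{proof}
Symmetry follows from parts (1) and (3) of Theorem~\ref{scat}. By Theorem~\ref{main}(2), each smooth $f$ has a Proca field $A\in\cF$ at $\ell=\mu$. The coefficient of $\log x$ in $\delta A=0$ gives $\delta(x^{2\mu}G)\equiv0$. Its leading term is~\eqref{compatN}, which reads $\deS L_kf=0$. Transposing gives $L_k\dS=0$.
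\end{proof}

\appendix
\section{List of common symbols}

\begin{center}
\begin{tabular}{ll}
$\mu$, $m^2$ & $\frac n2-k$, \ $\ell^2-\mu^2$\\
$E$, $\theta$ & $x\partial_x$, \ $dx/x$\\
$(a,c)$, $e$ & the form $A=a+x\,dx\wedge c$, and the normal part of $dA$\\
$\psi$, $P$, $\cL$ & $x^{-2}\delta A$, the Proca operator and its gauge fixed version~\eqref{defL}\\
$Y$, $\cH$ & the Laplace--Robin operator~\eqref{Y} and its domain\\
$\cF$, $\cF_+$ & forms with expansion~\eqref{F}, and those of the second kind\\
$\cD$, $\cN$ & Dirichlet datum, and leading coefficient on $\cF_+$\\
$W$ & smooth compatible data~\eqref{compat}\\
$\cK$ & Proca fields of the second kind\\
$I^p$ & image of $H^p(M)\to H^p(\Sigma)$\\
$S(\ell)$, $L_k^\ell$ & scattering and obstruction operators
\end{tabular}
\end{center}

\end{document}
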